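\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{RHF}{Riemann--Hurwitz Formula}
\newtheorem*{FRG}{Finite Rotation Groups}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Symmetric surfaces in the 3-torus]
{An elementary proof of the sharp bounds for symmetric surfaces in the 3-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bai, Robins, Wang and Wang proved that a finite group acting on a pair $(T^3,\Sigma_g)$, $g>1$, and preserving both orientations has order at most $12(g-1)$. They found the corresponding bounds for orientation-reversing actions and for non-orientable surfaces, and showed that each bound is attained in infinitely many genera. We give an elementary proof of these results. The bounds come from the action on $H_1(T^3)$, without the Equivariant Loop Theorem. The examples come from two trigonometric functions and two graphs, without minimal surfaces or tables of space groups.
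\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $T^3$ for the 3-torus, $\Sigma_g$ for the closed orientable surface of genus $g$, and $\Pi_g$ for the closed non-orientable surface of genus $g$. Manifolds and actions are smooth, and actions are faithful. The question studied here is how large a finite group of symmetries of a surface in $T^3$ can be.

The same question for $S^3$ is treated in \cite{WWZZ}, and the bound $12(g-1)$ for handlebodies is due to Zimmermann \cite{Zi}. The case of $T^3$ was taken up by Bai, Robins, Wang and Wang \cite{BRWW}, whose terminology we use.

\begin{definition}
An action of a finite group $G$ on a closed surface $S$ is \emph{extendable} if $S$ embeds equivariantly in $T^3$ for some action of $G$ on $T^3$. An embedded $\Sigma_g\subset T^3$ is \emph{unknotted} if cutting along it yields two handlebodies, and \emph{knotted} if not.
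\end{definition}

\begin{definition}
$E(S)$ denotes the largest order of a group with an extendable action on $S$. A superscript $+$ restricts to actions preserving the orientation of $T^3$, and a subscript $+$ to actions preserving the orientation of $S$.
\end{definition}

We give new proofs of the two main theorems of \cite{BRWW}.

\begin{theorem}\label{upper}
The following hold for $\Sigma_g$ with $g>1$ and for $\Pi_g$ with $g>2$.

(1) $E^+_+(\Sigma_g)\le 12(g-1)$.

(2) $E_+(\Sigma_g)$ and $E^+(\Sigma_g)$ are at most $24(g-1)$, and $E(\Sigma_g)\le 48(g-1)$.

(3) $E^+(\Pi_g)\le 12(g-2)$ and $E(\Pi_g)\le 24(g-2)$.
\end{theorem}

\begin{theorem}\label{sharp}
Let $n\ge 1$ be an integer.

(1) An unknotted surface attains the bound in Theorem \ref{upper}(1) when $g-1\in\{2n^3,4n^3,8n^3\}$. A knotted surface attains it in these genera if $6\nmid n$, and also when $g-1\in\{n^2,3n^2\}$.

(2) An unknotted surface attains all three bounds in Theorem \ref{upper}(2) when $g-1\in\{2n^3,4n^3,8n^3\}$.

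(3) Both bounds in Theorem \ref{upper}(3) are attained when $n$ is odd and $g-2\in\{2n^3,8n^3\}$.
\end{theorem}

In \cite{BRWW}, Theorem \ref{upper} is deduced from the Equivariant Loop Theorem of Meeks and Yau \cite{MY}. Theorem \ref{sharp} is obtained there from nine families of periodic graphs, an identification of three of them with classical minimal surfaces, Meeks' theorem that such surfaces are unknotted \cite{Me}, and inclusions between space groups. Wang and Zimmermann \cite{WZ} later showed that these nine families contain every action attaining the bound in Theorem \ref{upper}(1). Their proof uses \cite{MY}, geometrization, and the list of Euclidean 3-orbifolds.

Theorem \ref{upper} is proved in \S2. The point is that the stabilizers of points act faithfully on $H_1(T^3)$, so all branching indices are $2$, $3$, $4$ or $6$. Only two signatures could then violate the bound, and neither is compatible with a finite subgroup of $SL_3(\Z)$.

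Theorem \ref{sharp} is proved in \S\S3--5. In \S3 the unknotted and the non-orientable examples are written down as zero sets, whose topology and symmetry can be read from their equations. In \S4 the knotted examples are obtained from one of these zero sets, the hexagonal tiling and the Laves graph. The cases are assembled in \S5.

The examples themselves are not new. The zero sets are the familiar trigonometric models of Schwarz's P and D surfaces \cite{SN}, the coordinates for the Laves graph go back to Coxeter \cite{Co}, and the resulting actions appear in other forms in \cite{BRWW}. What this note contributes is the proof of Theorem \ref{upper}(1) and the direct verification of the examples. Realization by minimal surfaces and the classification in \cite{WZ} are not part of the two theorems and are not considered here.

\section{Upper bounds for extendable finite groups}

We use two classical results.

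\begin{RHF}
Let a finite group $G$ act on $\Sigma_g$ preserving orientation. Suppose the quotient has genus $g'$ and branch points of indices $q_1\le\dots\le q_k$, these being the orders of the nontrivial point stabilizers, which are cyclic. Then
\[
\frac{2g-2}{|G|}=2g'-2+\sum_{i=1}^k\Big(1-\frac1{q_i}\Big).
\]
\end{RHF}

\begin{FRG}
A finite subgroup of $SO(3)$ is cyclic, dihedral, or isomorphic to $A_4$, $S_4$ or $A_5$.
\end{FRG}

A finite group of diffeomorphisms preserves a Riemannian metric. Hence invariant submanifolds have invariant tubular neighbourhoods, and a periodic map of a connected manifold that fixes a point and its tangent space pointwise is the identity.

The next lemma is a special case of known results on actions on aspherical manifolds, see \cite{GLO}. We prove it by the averaging and degree argument used for Newman's theorem \cite{Dr}.

\begin{lemma}\label{faithful}
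Let $h$ be an orientation-preserving periodic diffeomorphism of $T^3$ with a fixed point. If $h$ acts trivially on $H_1(T^3)$, then $h$ is the identity.
\end{lemma}

\begin{proof}
Let $d$ be the order of $h$, and let $u$ be a lift of $h$ to $\R^3$ with a fixed point. Then $u^d$ is a deck transformation with a fixed point, so $u^d=\mathrm{id}$. Since $h$ acts trivially on $H_1(T^3)=\Z^3$, the map $u$ commutes with integer translations. So does
\[
F=\frac1d\,(\mathrm{id}+u+\dots+u^{d-1}),
\]
and $F\circ u=F$. Thus $F$ induces a map $f:T^3\to T^3$ with $f\circ h=f$. The straight-line homotopy from $F$ to the identity descends to $T^3$, so $\deg f=1$.

Let $y$ be a regular value of $f$. If $h^j$ fixes a point $x\in f^{-1}(y)$, then $Df_x\circ D(h^j)_x=Df_x$. This gives $D(h^j)_x=I$, so $h^j=\mathrm{id}$. Therefore $f^{-1}(y)$ is a union of $\langle h\rangle$-orbits of size $d$. The local degree of $f$ is constant on each orbit, because $h$ preserves orientation. Hence $d$ divides $\deg f=1$.
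\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}(1)]
Let $G$ act on $(T^3,\Sigma_g)$ preserving both orientations, and let $\rho:G\to SL_3(\Z)$ be the action on $H_1(T^3)$. The finite group $\rho(G)$ preserves an inner product, so it is a group of rotations. A rotation through $\theta$ has trace $1+2\cos\theta$, and this trace is an integer. So every nontrivial element of $\rho(G)$ has order $2$, $3$, $4$ or $6$.

By Lemma \ref{faithful}, $\rho$ is injective on point stabilizers. Hence each branching index $q_i$ of $\Sigma_g\to\Sigma_g/G$ is the order of an element of $\rho(G)$. In the Riemann--Hurwitz Formula
\begin{equation}\label{RH}
\frac{24(g-1)}{|G|}=24(g'-1)+\sum_{i=1}^k\Big(12-\frac{12}{q_i}\Big)
\end{equation}
each term of the sum is therefore $6$, $8$, $9$ or $10$. In particular the left side is a positive integer, and it suffices to show that it is not $1$.

Suppose it is $1$. Then $g'=0$ and the sum is $25$. Exactly one term is $9$, and the others add up to $16=6+10=8+8$. So the indices are
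\[
(2,4,6)\qquad\text{or}\qquad(3,3,4).
\]
In both cases $\rho(G)$ has elements of orders $3$ and $4$, and it has none of order $12$. The only such rotation group is $S_4$. As $S_4$ has no element of order $6$, the first case is impossible. In the second case $G$ is generated by two elements of order $3$, given by loops around the first two branch points on the sphere $\Sigma_g/G$. But the elements of order $3$ in $S_4$ all lie in $A_4$, a contradiction.
\end{proof}

\begin{remark}
The proof shows that $|G|$ is a proper divisor of $24(g-1)$. It is specific to the torus, whereas the argument in \cite{BRWW} applies to compressible surfaces in any 3-manifold.
\end{remark}

The other two parts follow as in \cite{BRWW}.

\begin{proof}[Proof of Theorem \ref{upper}(2) and (3)]
The elements preserving one given orientation form a subgroup of index at most $2$, so (1) implies (2).

For (3), let $G$ act on $(T^3,\Pi_g)$ preserving the orientation of $T^3$, and let $N$ be an invariant tubular neighbourhood of $\Pi_g$. Then $\partial N\to\Pi_g$ is the orientation double cover, so $\partial N\cong\Sigma_{g-1}$. This cover is equivariant, so $G$ acts faithfully on $\partial N$. Moreover $G$ preserves the boundary orientation of $\partial N$. By (1), $|G|\le12(g-2)$. A general action has a subgroup of index at most $2$ to which this applies.
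\end{proof}

\section{Unknotted and non-orientable examples}

Each example is the image in a flat torus of a periodic subset of $\R^3$. We identify vectors with translations.

\begin{definition}
Let $O^*$ be the group of the $48$ signed permutation matrices, and $O\subset O^*$ the group of the $24$ rotations of the cube. Put $L_1=\Z^3$ and
\begin{align*}
L_2&=\{(a,b,c)\in\Z^3: a+b+c\equiv0 \bmod 2\},\\
L_4&=\{(a,b,c)\in\Z^3: a\equiv b\equiv c \bmod 2\}.
\end{align*}
The lattice $L_k$ is $O^*$-invariant and has index $k$ in $\Z^3$, and $L_2\cap L_4=2\Z^3$.
\end{definition}

The isometry groups below automatically act faithfully on any invariant surface of negative Euler characteristic. Indeed, a closed surface fixed pointwise by a nontrivial isometry of a flat torus is totally geodesic, hence flat.

\begin{lemma}\label{quotient}
Let $X\subset\R^3$ be a surface or a graph with straight edges. Suppose $X$ is invariant under a discrete translation group $L$, and $X/L$ is a closed surface or a finite graph with $\chi(X/L)<0$. Let $H\subset O(3)$ be a finite group, each element of which is the linear part of an isometry preserving $X$. Let $\Lambda$ be an $H$-invariant lattice of rank $3$ such that $m=[L:L\cap\Lambda]$ is finite and
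\begin{equation}\label{disjoint}
(X+\lambda)\cap X=\emptyset\qquad\text{for all }\lambda\in\Lambda\setminus L.
\end{equation}
Then the image $Y$ of $X$ in $\R^3/\Lambda$ is a copy of $X/(L\cap\Lambda)$, and $\chi(Y)=m\,\chi(X/L)$. The isometries of $\R^3/\Lambda$ that preserve $Y$ and have linear part in $H$ form a finite group $G$ with $|G|\ge m|H|$.
\end{lemma}

\begin{proof}
By \eqref{disjoint}, two points of $X$ have the same image exactly when they differ by an element of $L\cap\Lambda$. So $Y=X/(L\cap\Lambda)$, which is an $m$-fold cover of $X/L$.

Isometries with linear part in $H$ descend to $\R^3/\Lambda$, so $G\to H$ is onto. Its kernel is a closed group of translations of the torus, and contains the group $L/(L\cap\Lambda)$ of order $m$. If the kernel were infinite, it would contain a circle acting freely on $Y$, and $\chi(Y)$ would be $0$.
\end{proof}

In the next two examples $\Lambda\subset L$, so \eqref{disjoint} is vacuous.

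\begin{example}\label{P}
Let $X$ be the zero set of
\[
f=\cos2\pi x+\cos2\pi y+\cos2\pi z .
\]
Let $\Lambda=nL_k$ with $k\in\{1,2,4\}$, and put $d=[\Z^3:\Lambda]=kn^3$. Then $f$ is a Morse function on $\R^3/\Lambda$. Its critical points are the points of $\frac12\Z^3$, and one with exactly $j$ integer coordinates has index $j$ and value $2j-3$.

Thus $\{f\le0\}$ is built from $d$ handles of index $0$ and $3d$ handles of index $1$. It is connected, since the remaining handles of the torus have index at least $2$. So it is a handlebody of genus $2d+1$. Translation by $\tau=(\frac12,\frac12,\frac12)$ changes the sign of $f$, so $\{f\ge0\}$ is a handlebody too. Hence $Y=X/\Lambda$ is an unknotted surface of genus $g=2kn^3+1$.

The set $X$ is invariant under $H=O^*$ and $L=\Z^3+\Z\tau$. Here $m=2d=g-1$, so Lemma \ref{quotient} gives $|G|\ge48(g-1)$.
\end{example}

\begin{example}\label{D}
Let $X$ be the zero set of
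\[
f=\cos\pi x\cos\pi y\cos\pi z+\sin\pi x\sin\pi y\sin\pi z .
\]
Adding $1$ to a coordinate changes the sign of $f$, so $X$ is invariant under $L=\Z^3$. The function $f$ is unchanged by permuting the coordinates, by changing the signs of two coordinates, and by $p\mapsto(\frac12,\frac12,\frac12)-p$. The linear parts of these maps generate $H=O^*$.

Write $f=a\cos\pi z+b\sin\pi z$, where $a$ and $b$ depend on $(x,y)$. We have $a=b=0$ exactly when $\{x,y\}=\{0,\frac12\}$ modulo $1$. For all other $(x,y)$, the equation $f=0$ has exactly one solution $z$ modulo $1$, and $\partial_zf\neq0$ there. By symmetry, a critical point of $f$ on $X$ would have three pairwise distinct coordinates in $\{0,\frac12\}$ modulo $1$, which is impossible. So $X$ is a smooth surface.

Projection to the $(x,y)$-torus now shows that the closed surface $X/L$ is the disjoint union of a twice-punctured torus and two circles. Hence it is connected and $\chi(X/L)=-2$. It contains the circle $\{x=0,\,y=\frac12\}$ and the images of this circle under permutations of the coordinates. Their classes generate $\pi_1(\R^3/L)$, so $X$ is connected as well.

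Let $\Lambda=nL_k$ with $n$ odd and $k\in\{1,4\}$, so that $m=kn^3$. Translation by $(n,n,n)\in\Lambda$ changes the sign of $f$, and therefore reverses the orientation of the connected surface $X$. Thus $Y=X/\Lambda$ is non-orientable, with $\chi(Y)=-2kn^3$. So $Y\cong\Pi_g$ with $g=2kn^3+2$, and Lemma \ref{quotient} gives $|G|\ge48kn^3=24(g-2)$.
\end{example}

\section{Knotted examples}

The first family comes directly from Example \ref{D}. This link with the non-orientable case is noted in \cite[\S5]{BRWW}.

\begin{example}\label{DK}
In Example \ref{D}, let $N$ be an invariant tubular neighbourhood of $Y$. Then $\partial N$ is an orientable surface of genus $g=2kn^3+1$, where $n$ is odd and $k\in\{1,4\}$. The orientation-preserving subgroup of $G$ has order at least $24kn^3=12(g-1)$ and preserves the orientation of $\partial N$. Since $H_2(N;\Z/2)\ne0$, the side $N$ is not a handlebody. So $\partial N$ is knotted.
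\end{example}

The remaining examples come from graphs, and their knottedness is detected by the covering space criterion of \cite[\S5]{BRWW}.

\begin{lemma}\label{knotted}
In Lemma \ref{quotient}, suppose that $X$ is a connected graph, $H\subset SO(3)$ and $\Lambda\not\subset L$. Then $G$ acts on a knotted surface of genus $1-m\,\chi(X/L)$ in $\R^3/\Lambda$, preserving both orientations.
\end{lemma}

\begin{proof}
Let $N$ be a $G$-invariant regular neighbourhood of $Y$ with smooth boundary. It is a handlebody of genus $1-\chi(Y)$. The group $G$ preserves the orientation of $N$, and hence that of $\partial N$.

Loops in $Y$ lift to paths in $X$, so the image of $\pi_1(N)$ in $\pi_1(\R^3/\Lambda)=\Lambda$ lies in the proper subgroup $L\cap\Lambda$. If the other side of $\partial N$ were a handlebody, the torus would be obtained from $N$ by attaching 2-handles and a 3-handle, and this image would be all of $\Lambda$.
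\end{proof}

\begin{example}\label{hex}
Write $\R^3=\C\times\R$ and $\zeta=e^{\pi i/3}$. Let $L=\Z[\zeta]\times\{0\}$, and let $X$ be the 1-skeleton of the tiling of $\C\times\{0\}$ by regular hexagons centred at the points of $L$. The graph $X/L$ has two vertices and three edges, so $\chi(X/L)=-1$. The maps $(w,t)\mapsto(\zeta w,t)$ and $(w,t)\mapsto(\bar w,-t)$ preserve $X$ and generate a group $H\subset SO(3)$ of order $12$.

Take $\Lambda=\alpha\Z[\zeta]\times\Z$ with $\alpha=n$ or $\alpha=n\sqrt{-3}$. This lattice is $H$-invariant, it is not contained in $L$, and $m=|\alpha|^2$. A vector of $\Lambda\setminus L$ has nonzero height, so \eqref{disjoint} holds. Lemma \ref{knotted} gives a knotted surface of genus $g=m+1=n^2+1$ or $3n^2+1$, with $|G|\ge12(g-1)$.
\end{example}

\begin{definition}
Let $M=2L_4=4\Z^3+\Z(2,2,2)$ and
\[
v_0=(0,0,0),\quad v_1=(0,1,-1),\quad v_2=(-1,0,1),\quad v_3=(1,-1,0).
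\]
The \emph{Laves graph} $\Gamma$ has vertex set $V=\bigcup_i(v_i+M)$, and its edges are the segments of length $\sqrt2$ with both ends in $V$.
\end{definition}

\begin{lemma}\label{laves}
(1) Every element of $O$ is the linear part of an isometry preserving $\Gamma$.

(2) A vertex in $v_i+M$ has exactly three neighbours, one in each coset $v_j+M$ with $j\neq i$. In particular $\chi(\Gamma/M)=4-6=-2$.

(3) $\Gamma$ is connected.
\end{lemma}

\begin{proof}
(1) Let $r(x,y,z)=(z,x,y)$ and $s(x,y,z)=(-y,x+1,z-1)$. Their linear parts preserve $M$ and generate $O$. The map $r$ permutes the $v_i$, and
\[
s(v_0)=v_1,\quad s(v_1)=v_3+(-2,2,-2),\quad s(v_3)=v_2+(2,2,-2),\quad s(v_2)=v_0.
\]
So $r$ and $s$ preserve $V$, and hence $\Gamma$.

(2) Every point of $V$ other than the $v_i$ has a coordinate of absolute value at least $2$. So the neighbours of $v_0$ are $v_1,v_2,v_3$. The general case follows because $s$ permutes the four cosets cyclically.

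(3) The component $\Gamma_0$ of $v_0$ contains all the $v_i$, so it is preserved by $r$ and $s$. It then contains both $v_3$ and $s(v_1)$, so it is preserved by the translation $(-2,2,-2)\in M$. Conjugating by $\langle r,s\rangle$, we see that it is preserved by all of $(\pm2,\pm2,\pm2)$. These vectors generate $M$, so $\Gamma_0=\Gamma$.
\end{proof}

Two observations reduce \eqref{disjoint} to congruences.
\begin{itemize}
\item[(a)] The $v_i$ lie in $L_2$ and are distinct modulo $2\Z^3$. So two points of $V$ that are congruent modulo $2\Z^3$ are congruent modulo $M$.
\item[(b)] Let $\Phi$ be the graph of all segments of length $\sqrt2$ with ends in $L_2$. Each edge is a diagonal of a unit square of the cubic grid, and each square has just one such diagonal. So edges meet only at their ends, and subgraphs of $\Phi$ with no common vertex are disjoint.
\end{itemize}
In particular $\Gamma\subset\Phi$ is embedded. In the last two examples $H=O$. Once the hypotheses of Lemma \ref{knotted} are checked, we get a knotted surface of genus $g=2m+1$ with $|G|\ge24m=12(g-1)$.

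\begin{example}\label{L2}
Let $X=\Gamma$, $L=M$ and $\Lambda=2nL_2$, with $n$ odd. If $\lambda\in\Lambda$ and $\Gamma+\lambda$ meets $\Gamma$, then they share a vertex by (b), and $\lambda\in M$ by (a). This is \eqref{disjoint}. As $n$ is odd,
\[
L\cap\Lambda=2(L_4\cap nL_2)=2n(L_4\cap L_2)=4n\Z^3 .
\]
Thus $\Lambda\not\subset L$ and $m=2n^3$, so $g=4n^3+1$.
\end{example}

\begin{example}\label{L3}
Let $X=3\Gamma$ and $L=3M$. Suppose $3\nmid n$, and let $\Lambda$ be $nM$, $4nL_1$ or $4nL_2$. These are sublattices of $M$ of index $n^3$, $2n^3$ and $4n^3$. The index is prime to $[M:L]=27$, so $\Lambda+L=M$. Hence $\Lambda\not\subset L$ and $m=[M:\Lambda]$.

To check \eqref{disjoint}, cut each edge of $X$ into three equal parts. This makes $X$ a subgraph of $\Phi$. Its vertices are the points $v+2w$, where $v,w\in V$ are equal or adjacent in $\Gamma$. If $\lambda\in M$ and $X+\lambda$ meets $X$, then by (b)
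\[
\lambda=(v'-v)+2(w'-w)
\]
for two such pairs $(v,w)$ and $(v',w')$. Then $v'-v\in2\Z^3$, so $v'-v\in M$ by (a). It follows that $2(w'-w)\in M=2L_4$. Thus $w'-w\in L_4\cap L_2=2\Z^3$, and $w'-w\in M$ by (a) again.

Now $w'$ and $w+(v'-v)$ lie in the same coset of $M$, and each is equal or adjacent to $v'$. By Lemma \ref{laves}(2) they coincide. Therefore $\lambda=3(v'-v)\in L$, which proves \eqref{disjoint}. The resulting genera are $g=2n^3+1$, $4n^3+1$ and $8n^3+1$.
\end{example}

\section{Proof of the sharpness theorem}

\begin{proof}[Proof of Theorem \ref{sharp}]
By Theorem \ref{upper}, it is enough to find groups of at least the stated orders.

For $g-1\in\{2n^3,4n^3,8n^3\}$, Example \ref{P} gives an unknotted surface and a group of order at least $48(g-1)$. The subgroups preserving the orientation of the surface, of the torus, and of both have index at most $2$, $2$ and $4$. This proves (2) and the unknotted part of (1).

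The knotted part of (1) is covered by the following table, since $6\nmid n$ means that $n$ is odd or $3\nmid n$.
\[
\begin{array}{l|l|c}
g-1&\text{condition}&\text{Example}\\ \hline
2n^3,\ 8n^3&n\text{ odd}&\text{\ref{DK}}\\
4n^3&n\text{ odd}&\text{\ref{L2}}\\
2n^3,\ 4n^3,\ 8n^3&3\nmid n&\text{\ref{L3}}\\
n^2,\ 3n^2&\text{none}&\text{\ref{hex}}
\end{array}
\]

Finally, (3) follows from the group in Example \ref{D} and its subgroup preserving the orientation of the torus.
\end{proof}

\end{document}
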